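\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\O}{\Omega}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The strong Eshelby conjecture for solids of revolution]
{The strong Eshelby conjecture for solids of revolution and an extremal property of spheroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Eshelby conjecture, overdetermined problems, equilibrium potential, maximum principle}

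\begin{abstract}
The strong Eshelby conjecture states that an inclusion in an isotropic elastic solid is an ellipsoid as soon as one nonzero uniform eigenstrain produces a uniform strain in it. We prove the conjecture for all Lipschitz solids of revolution in $\R^3$ and all eigenstrains. In particular, no ring is uniformly strained. For eigenstrains with exactly two distinct eigenvalues, we also prove a sharp inequality between the dilatation and the axial strain of a smooth, uniformly strained inclusion which does not rotate. Here no symmetry is assumed, and equality holds only for spheroids. Both results cover the interval of eigenstrains which is left out by the recent theorems of Song and Mortazavi and which contains the uniaxial ones when Poisson's ratio is positive.
\end{abstract}
\maketitle

\textbf{MSC 2020}: 35N25, 35R35, 35B50, 31B20, 74B05

\section{Introduction and main results}

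Let $\O\subset\R^3$ be a bounded Lipschitz domain (domains are connected), and let $\cE^*\neq0$ be a symmetric matrix, the \emph{eigenstrain}. The associated displacement $U=U_\O$ is the solution of
\begin{equation}\label{eq:lame}
\dv\mathbb{C}\bigl(\cE(U)-\cE^*\chi_\O\bigr)=0\quad\text{in }\R^3,\qquad U\to0\quad\text{at infinity.}
\end{equation}
Here $\cE(U)=\frac12(\nabla U+\nabla U^T)$ and $\mathbb{C}\cE=2\mu\bigl(\cE+\frac{\nu_0}{1-2\nu_0}(\tr\cE)I\bigr)$, with shear modulus $\mu>0$ and Poisson's ratio $\nu_0\in(-1,\frac12)$. The domain is called \emph{uniformly strained} by $\cE^*$ if $\cE(U)$ is constant in $\O$. We say that it \emph{does not rotate} if $\curl U=0$ in $\O$.

Eshelby \cite{E57} discovered that ellipsoids are uniformly strained by every $\cE^*$, and he conjectured in \cite{E61} that they are the only such bodies. The weak form of the conjecture, in which uniformity is assumed for all $\cE^*$, was proved by Kang and Milton \cite{KM} and by Liu \cite{Liu}. The strong form assumes uniformity for a single $\cE^*$. It holds in the plane \cite{Sen}, and in $\R^3$ if the eigenvalues of $\cE^*$ are all equal or all distinct, see \cite{ACK}. This leaves the eigenstrains
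\begin{equation}\label{eq:double}
\cE^*=\diag(\alpha,\alpha,\beta),\qquad\alpha\ne\beta,
\end{equation}
for which the problem depends only on the number
$$
c=\frac{2(\alpha+\nu_0\beta)}{\beta-\alpha}.
$$

Constrained versions of the conjecture for \eqref{eq:double} were obtained by Yuan, Huang and Wang \cite{YHW}. Recently, Song proved the conjecture for $c\le-2$ and for $c\ge1$, and Mortazavi \cite{Mor} proved it for $-2<c\le0$ under the assumption that $\O$ does not rotate. For $c\le -2$ and $c\ge1$, Qian had shown that an inclusion with the interior displacement gradient of an ellipsoid is homothetic to it. Zhang and Cui proved local rigidity near generic ellipsoids and near spheroids with vertical axis. Ma showed that a uniformly strained ring with vertical axis would be the interior of the coincidence set of an obstacle problem with a logarithmic obstacle. We know the notes of Song, Qian, Zhang--Cui and Ma only through the account in \cite[Section 1.1 and Remark 3.3]{Mor}, and we do not use their results.

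The interval $0<c<1$ lies outside the theorems of Song, Mortazavi and Qian. It is of particular interest, since the uniaxial eigenstrain $\diag(0,0,1)$ has $c=2\nu_0$. Our two theorems contain no restriction on $c$. By a \emph{spheroid} we mean an ellipsoid of revolution, possibly a ball.

\begin{Theorem}\label{theo1}
Let $\O\subset\R^3$ be a bounded Lipschitz domain which is invariant under all rotations about some line. If $\O$ is uniformly strained by one eigenstrain $\cE^*\ne0$, then $\O$ is a spheroid.
\end{Theorem}

No assumption is made on the topology of $\O$. Domains which meet their axis are easily reduced to a classical theorem, so the substance of Theorem~\ref{theo1} is the exclusion of rings. This is new for $0<c<1$. The second theorem concerns inclusions of arbitrary shape.

\begin{Theorem}\label{theo2}
Let $\O\subset\R^3$ be a bounded $C^\infty$ domain which is uniformly strained by the eigenstrain \eqref{eq:double} and does not rotate. Then there is a spheroid $E$ with vertical axis, unique up to translations and dilations, such that $\dv U_E|_E=\dv U_\O|_\O$. Moreover,
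\begin{equation}\label{eq:main-ineq}
(\beta-\alpha)\,\cE_{33}(U_\O)\big|_\O\;\le\;(\beta-\alpha)\,\cE_{33}(U_E)\big|_E,
\end{equation}
with equality if and only if $\O$ is a translate of a dilate of $E$.
\end{Theorem}

In particular, for every eigenstrain \eqref{eq:double}, a smooth inclusion with the interior displacement gradient of a spheroid with vertical axis is homothetic to that spheroid. For these spheroids and smooth inclusions, this extends Qian's theorem to all $c$. We stress that we do not prove the strong conjecture in full. For inclusions without rotational symmetry it remains open when $0<c<1$, and also when $-2<c\le0$ if the inclusion rotates.

Let us describe the method. We write $X=(x,t)\in\R^2\times\R$ and regard functions which are even in $t$ as functions on $\R^2\times\R^{m-2}$ which are radial in the second variable. Mortazavi \cite{Mor} observed that, if $N$ is the Newtonian potential of a uniformly strained inclusion which does not rotate, then $u=N_t/t$ is a multiple of an equilibrium potential in $\R^5$. We show that there is a second equilibrium potential $w$, now in $\R^7$, which has the same gradient as $u$ on $\partial\O$. The parameter $c$ does not appear in this overdetermined problem. The two potentials are linked by the quotient
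$$
\theta=-\frac{t\,|\nabla u|^2}{u_t},
$$
since the Laplacian of $u$ in $\R^7$ equals $-2|\nabla u|^2/\theta$. For Theorem~\ref{theo2} we bound $\theta$ by the corresponding quantity for a spheroid. This estimate is in the tradition of the gradient bounds of Payne and Philippin \cite{PP} and Modica \cite{Mod}. For Theorem~\ref{theo1} we show that, in the case of a ring, first $\theta$ and then $w$ are monotone along the level sets of $u$, and this is incompatible with Hopf's lemma. Here we use maximum principles for functions of two and three points, a technique for which we refer to Korevaar \cite{Kor} and Andrews \cite{And}.

In Section~\ref{s:red} we derive the overdetermined problem. Section~\ref{s:grad} contains the gradient estimate, and Section~\ref{s:ring} deals with rings. The two theorems are proved in Section~\ref{s:proofs}. The formulas for spheroids which we need are gathered in the appendix.

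\section{An overdetermined problem in dimensions five and seven}\label{s:red}

\subsection{Reduction to scalar potentials}
We put
$$
N(X)=-\frac1{4\pi}\int_\O\frac{dY}{|X-Y|},\qquad B(X)=-\frac1{8\pi}\int_\O|X-Y|\,dY,
$$
so that $\Delta N=\chi_\O$ and $\Delta B=N$. With $\sigma=\mathbb{C}\cE^*$ and $\kappa=\frac1{2(1-\nu_0)}\in(0,1)$, the solution of \eqref{eq:lame} is given by
\begin{equation}\label{eq:U}
\mu U=\sigma\nabla N-\kappa\nabla(\sigma:\nabla^2B).
\end{equation}
The matrices $\sigma$ and $\cE^*$ have the same eigenspaces, and $\sigma\neq0$. The two lemmas of this subsection are known, see \cite{ACK} and \cite[Sections 2 and 3]{Mor}, where the second one is also attributed to Ma. We include the short proofs.

\begin{Lemma}\label{lem:red}
Let $\O$ be uniformly strained by $\cE^*\neq0$. If the eigenvalues of $\cE^*$ are all equal or all distinct, then $N$ is a quadratic polynomial in $\O$. If $\cE^*$ is given by \eqref{eq:double}, then $N_t$ and $B_{ttt}$ are affine in $\O$, and $\O$ does not rotate if and only if $\nabla_xN_t=0$ in $\O$.
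\end{Lemma}

\begin{proof}
Since $\cE(U)$ is constant and $\O$ is connected, $U$ is affine in $\O$. In coordinates in which $\sigma=\diag(\sigma_1,\sigma_2,\sigma_3)$, it follows from \eqref{eq:U} that
\begin{equation}\label{eq:divcurl}
\mu\dv U=(1-\kappa)\,\sigma:\nabla^2N,\qquad\mu(\partial_jU_i-\partial_iU_j)=(\sigma_i-\sigma_j)N_{ij}.
\end{equation}
If $\sigma=\sigma_1I$, then $\mu U=(1-\kappa)\sigma_1\nabla N$, so $N$ is quadratic. If the $\sigma_i$ are distinct, then $N_{ij}$ is constant for $i\ne j$, and together with $\Delta N=1$ this shows that all third derivatives of $N$ vanish in $\O$. If $\sigma_1=\sigma_2\ne\sigma_3$, then \eqref{eq:divcurl} gives the statements on $N_t$. The statement on $B_{ttt}$ then follows from
\begin{equation}\label{eq:U3}
\mu U_3=(\sigma_3-\kappa\sigma_1)N_t-\kappa(\sigma_3-\sigma_1)B_{ttt}.\qedhere
\end{equation}
\end{proof}

If $N_{tt}$ equals a constant $a$ in $\O$, then $0<a<1$, because
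$$
a|\O|=(2\pi)^{-3}\int_{\R^3}\frac{\xi_3^2}{|\xi|^2}\,|\widehat{\chi_\O}(\xi)|^2\,d\xi .
$$
We call a bounded $C^\infty$ domain $\O$ \emph{admissible} if, for some constant $a$,
\begin{equation}\label{eq:adm}
N_t=at\quad\text{in }\O\qquad\text{and}\qquad B_{ttt}\text{ is affine in }\O .
\end{equation}
In the rest of this section and in Sections~\ref{s:grad} and~\ref{s:ring}, the domain $\O$ is admissible. We write $\Gamma=\partial\O$ and $D=\R^3\setminus\ov\O$, and $\nu$ is the unit normal on $\Gamma$ pointing into $D$. Recall that, for smooth $\rho$, the Newtonian potential of $\rho\chi_\O$ is $C^1$ in $\R^3$ and smooth up to $\Gamma$ from either side. Its outer Hessian on $\Gamma$ is its inner Hessian minus $\rho\,\nu\otimes\nu$.

\begin{Lemma}\label{lem:sym}
The set $D$ is connected, and $\O=\{(x,t):x\in\omega,\ |t|<H(x)\}$ for a domain $\omega\subset\R^2$ and a function $H>0$.
\end{Lemma}

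\begin{proof}
The continuous function $v=at-N_t$ vanishes on $\ov\O$, is harmonic in $D$, and has the outer gradient
\begin{equation}\label{eq:gradv}
\nabla v=\nu_3\,\nu\qquad\text{on }\Gamma.
\end{equation}
In a bounded component of $D$ we would have $v\equiv0$. Then $\nu_3$ would vanish on the boundary of this component, which is false at its highest point. So $D$ is connected. The harmonic function $v_t$ is nonnegative on $\Gamma$ and tends to $a$ at infinity, hence $v_t>0$ in $D$.

It follows that a vertical line which meets $\ov\O$ does so in an interval, and that $\frac a2t^2-N$ attains its minimum over the line on this interval. Thus $Z(x,t):=N(x,t)-N(x,-t)$ is nonnegative in $\O$. If $\O^*$ is the mirror image of $\O$ in $\{t=0\}$, then $\Delta Z=\chi_\O-\chi_{\O^*}$, and
$$
\int_{\R^3}|\nabla Z|^2=-2\int_\O Z\le0 .
$$
Therefore $Z\equiv0$ and $\O=\O^*$. The claim follows, since $\O$ is the interior of $\ov\O$.
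\end{proof}

\subsection{The two potentials}
A smooth function which is even in $t$ is a smooth function of $x$ and $s:=t^2/2$. It lifts to a smooth function of $(x,z)\in\R^2\times\R^{m-2}$ by putting $t=|z|$, and we use the same letter for the lift. The Laplacian of $\R^m$ acts on such functions as
$$
\Delta_m=\Delta_x+2s\,\partial_s^2+(m-2)\,\partial_s,\qquad\text{and}\qquad\partial_s\Delta_m=\Delta_{m+2}\,\partial_s .
$$
By Lemma~\ref{lem:sym}, $D$ lifts to a smooth exterior domain in $\R^m$. Hence the maximum principle and Hopf's lemma hold for $\Delta_m$ in $D$, including the points with $t=0$.

Let $K=tN-2B_t$ be the Newtonian potential of $t\chi_\O$. As $N$ is even and $K$ is odd in $t$, the functions
$$
u:=\partial_sN=\frac{N_t}t,\qquad w:=\partial_s\Bigl(\frac Kt\Bigr)=\frac{tK_t-K}{t^3},\qquad p:=-u_s
$$
are even in $t$ and smooth in $\ov D$.

\begin{Proposition}\label{prop:over}
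There is a constant $b>0$ such that $B_{tttt}=\frac32(a-b)$ in $\O$ and
\begin{equation}\label{eq:over}
\left\{
\begin{aligned}
&\Delta_5u=0,\quad\Delta_7w=0&&\text{in }D,\\
&u=a,\quad w=b,\quad\nabla u=\nabla w,\quad|\nabla u|^2=p&&\text{on }\Gamma,\\
&u,\,w\to0&&\text{at infinity.}
\end{aligned}
\right.
\end{equation}
Moreover, $0<u<a$ in $D$, and $p>0$, $w_s<0$ in $\ov D$. The function
$$
\theta:=\frac{|\nabla u|^2}{p}
$$
is smooth in $\ov D$, equals $1$ on $\Gamma$ and tends to $0$ at infinity.
\end{Proposition}

\begin{proof}
In $D$ we have $\Delta_3N=0$ and $\Delta_5(K/t)=t^{-1}\Delta K=0$, which gives the two equations. The functions $N$, $K$ and all their derivatives tend to zero at infinity. This yields the decay of $u$ and $w$, directly for $|t|\ge1$ and by Taylor's formula in $t$ for $|t|\le1$.

Since $B_{ttt}$ is odd in $t$ and affine in $\O$, we may define $b$ by $B_{ttt}=\frac32(a-b)t$ in $\O$. Then $K_{tt}=tN_{tt}+2N_t-2B_{ttt}=3bt$ in $\O$. The continuous function $\Lambda=tK_t-K-bt^3$ thus satisfies $\Lambda_t=0$ in $\O$, and it vanishes for $t=0$. By Lemma~\ref{lem:sym}, $\Lambda=0$ on $\ov\O$. The jump relation for $\nabla^2K$ shows that its outer gradient on $\Gamma$ is $-t^2\nu_3\nu$. As $u=a-v/t$ and $w=b+\Lambda/t^3$, we find with \eqref{eq:gradv} that
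\begin{equation}\label{eq:bdry}
u=a,\quad w=b,\quad\nabla u=\nabla w=-\frac{\nu_3}t\,\nu,\quad p=\frac{\nu_3^2}{t^2}\qquad\text{on }\Gamma\cap\{t\ne0\}.
\end{equation}
The boundary conditions in \eqref{eq:over} follow by continuity.

The maximum principle and Hopf's lemma give $0<u<a$ in $D$ and $\nabla u\ne0$ on $\Gamma$. Hence $-w_s=p>0$ on $\Gamma$. The functions $p$ and $-w_s$ are harmonic in dimensions $7$ and $9$, respectively. They tend to zero at infinity, because $u_s$ and $w_s$ are second derivatives of the lifts of $u$ and $w$ in a $z$-direction orthogonal to $z$. So both are positive in $\ov D$, which also implies $b>0$. Finally, as $u$ is a decaying harmonic function in an exterior domain of $\R^5$, we have
\begin{equation}\label{eq:decay}
u=O(|X|^{-3}),\qquad|\nabla u|=O(|X|^{-4}).
\end{equation}
Comparison with the fundamental solution in $\R^7$ shows that $1/p=O(|X|^5)$. Thus $\theta=O(|X|^{-3})$.
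\end{proof}

\subsection{Level set coordinates}
Since $u_s<0$, we may replace the coordinates $(x,s)$ on $\ov D\cap\{t\ge0\}$ by $(x,\tau)$, where $\tau=u$. We write $s=S(x,\tau)$, so that
$$
S_\tau=-\frac1p,\qquad\nabla S=\frac{\nabla_xu}p,\qquad S(x,a)=\frac{H(x)^2}2\quad\text{for }x\in\omega .
$$
A function $\phi$ expressed in the new coordinates is denoted by $\hat\phi$. For functions of $(x,\tau)$, the symbols $\nabla$ and $\Delta$ refer to $x$ at fixed $\tau$. Since $\Delta_mu=-(m-5)p$, the chain rule gives
\begin{equation}\label{eq:chain}
\frac1p\,\Delta_m\phi=\hat\theta\,\hat\phi_{\tau\tau}+2\nabla S\cdot\nabla\hat\phi_\tau-S_\tau\Delta\hat\phi-(m-5)\hat\phi_\tau .
\end{equation}

\begin{Lemma}\label{lem:system}
The function $f=\hat N-\tau S$ satisfies $\nabla f=\nabla_xN$ and $\Delta f=\hat\theta-\tau$. Furthermore,
\begin{equation}\label{eq:system}
\hat\theta\,S_\tau+2S+|\nabla S|^2=0,\qquad\hat\theta_\tau=1-\Delta S .
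\end{equation}
If $A=\nabla^2S-\frac12(\Delta S)I$ denotes the traceless Hessian of $S$, then
\begin{equation}\label{eq:bochner}
\frac1p\,\Delta_5\theta=(\hat\theta_\tau-1)(\hat\theta_\tau-3)+2|A|^2+2\nabla S_\tau\cdot\nabla\hat\theta .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\theta=p\,(2S+|\nabla S|^2)$, which is the first identity in \eqref{eq:system}. From $N_s=\tau$ we get $f_\tau=-S$ and $\nabla f=\nabla_xN$. The equation $\Delta_3N=0$ reads $\Delta_xN=2sp-u$. Therefore
$$
\Delta f=\Delta_xN+\nabla_xu\cdot\nabla S=2Sp-\tau+p|\nabla S|^2=\hat\theta-\tau,
$$
and differentiation in $\tau$ gives the second identity in \eqref{eq:system}. We now apply $\Delta$ to the first identity and use $\Delta S_\tau=-\hat\theta_{\tau\tau}$ and $\nabla\Delta S=-\nabla\hat\theta_\tau$. The result is
$$
\hat\theta\,\hat\theta_{\tau\tau}+2\nabla S\cdot\nabla\hat\theta_\tau-S_\tau\Delta\hat\theta=2\Delta S+2|\nabla^2S|^2+2\nabla S_\tau\cdot\nabla\hat\theta .
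$$
In view of \eqref{eq:chain} and $2|\nabla^2S|^2=(\Delta S)^2+2|A|^2$, this is \eqref{eq:bochner}.
\end{proof}

\section{A sharp gradient estimate}\label{s:grad}

We first turn \eqref{eq:bochner} into an inequality for comparison functions. The plane $t=0$ needs some care, since it belongs to the boundary in the coordinates $(x,\tau)$.

\begin{Lemma}\label{lem:touch}
Let $h\in C^2([0,a])$ be positive. Suppose that $\theta\le h(u)$ in $D$, with equality at a point $X_0\in D$. Then $hh''\ge(h'-1)(h'-3)$ at $\tau=u(X_0)$.
\end{Lemma}

\begin{proof}
All quantities are evaluated at $X_0$. Since $\theta-h(u)$ has an interior maximum in $\R^5$,
\begin{equation}\label{eq:touch}
\frac1p\,\Delta_5\theta\le\frac1p\,h''|\nabla u|^2=hh''.
\end{equation}
Moreover, $\nabla_x(\theta-h(u))=0$ and $\partial_s(\theta-h(u))=-\eta p$, where $\eta\ge0$, and $\eta=0$ unless $t=0$. Hence
$$
\hat\theta_\tau=h'+\eta,\qquad\nabla\hat\theta=-\eta p\,\nabla S .
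$$
If $\eta=0$, the claim follows from \eqref{eq:bochner} and \eqref{eq:touch}.

Let $\eta>0$. Then $S=0$ and $p|\nabla S|^2=\theta>0$. We put $d=A(\nabla S,\nabla S)/|\nabla S|^2$ and note that $|A|^2\ge2d^2$. Differentiating the first identity in \eqref{eq:system} in the direction $\nabla S$ and dividing by $|\nabla S|^2$, we obtain
$$
-p\,\nabla S_\tau\cdot\nabla S=\eta+2+\Delta S+2d=3-h'+2d .
$$
Now \eqref{eq:bochner} gives
\begin{align*}
\frac1p\,\Delta_5\theta&\ge(h'+\eta-1)(h'+\eta-3)+4d^2+2\eta\,(3-h'+2d)\\
&=(h'-1)(h'-3)+2\eta+(\eta+2d)^2,
\end{align*}
and we conclude again by \eqref{eq:touch}.
\end{proof}

Let $E_R$ be the spheroid of the appendix which has the same constant $a$ as $\O$, and let $g$ and $F$ be the functions of Lemma~\ref{lem:spheroid}.

\begin{Proposition}\label{prop:grad}
We have $\theta\le g(u)$ in $D$.
\end{Proposition}

\begin{proof}
Suppose that $\theta>g(u)$ at some $X_1\in D$. We choose $0<\e_1<\e_2$ with $\theta(X_1)>g(u(X_1)+\e_1)$ and $g(\e_2)>\sup\theta$. For $\e\in[\e_1,\e_2]$ and $\delta>0$, let $h_\e$ solve
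$$
hh''=(h'-1)(h'-3)-\delta,\qquad h(0)=g(\e),\quad h'(0)=g'(\e).
$$
For small $\delta$ these solutions exist on $[0,a]$. As $\delta\to0$, they converge to $g(\tau+\e)$ uniformly in $(\tau,\e)$. Since $g$ is strictly increasing and $g(a)=1$, we can fix $\delta>0$ such that, for all $\e\in[\e_1,\e_2]$,
$$
h_\e\ge\tfrac12g(\e_1),\qquad h_\e(a)>1,\qquad h_{\e_1}(u(X_1))<\theta(X_1),\qquad\min h_{\e_2}>\sup\theta .
$$
The continuous function $\e\mapsto\sup_D(\theta-h_\e(u))$ is positive at $\e_1$ and negative at $\e_2$, so it has a zero $\e$. For this $\e$ the supremum is attained in $D$, because $\theta=1$ on $\Gamma$ and $\theta\to0$ at infinity. This contradicts Lemma~\ref{lem:touch}.
\end{proof}

\begin{Proposition}\label{prop:ab}
We have $b\le F(a)$, with equality if and only if $\O$ is a translate of a dilate of $E_R$.
\end{Proposition}

\begin{proof}
The function $\Psi=F(u)/F(a)-w/b$ vanishes on $\Gamma$ and at infinity. By \eqref{eq:F} and Proposition~\ref{prop:grad},
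\begin{equation}\label{eq:Psi}
F(a)\,\Delta_7\Psi=F''(u)|\nabla u|^2-2pF'(u)=2pF'(u)\Bigl(\frac\theta{g(u)}-1\Bigr)\le0 .
\end{equation}
Hence $\Psi\ge0$ in $D$. Using $F'(a)=1$ and \eqref{eq:over}, we get
$$
0\le\partial_\nu\Psi=\Bigl(\frac1{F(a)}-\frac1b\Bigr)\partial_\nu u\qquad\text{on }\Gamma .
$$
Since $\partial_\nu u<0$, this proves $b\le F(a)$. If $\O=E_R$, then $\theta=g(u)$ by Lemma~\ref{lem:spheroid}, so that $\Psi\equiv0$ and $b=F(a)$. The numbers $a$ and $b$ do not change under dilations and horizontal translations.

Conversely, let $b=F(a)$. Then $\Psi\equiv0$ by Hopf's lemma, and \eqref{eq:Psi} gives $\hat\theta=g(\tau)$. The left hand side of \eqref{eq:bochner} is then $gg''$, so $A=0$ by \eqref{eq:g}. At $\tau=a$, we deduce from \eqref{eq:system} and \eqref{eq:g} that $\nabla^2(H^2)=-2R^{-2}I$ in $\omega$. Thus $H^2=r^2-|x-x_0|^2/R^2$ in $\omega$ for some $r>0$ and $x_0\in\R^2$. At points of $\Gamma$ lying over $\partial\omega$ we have $\nu_3=0$, and hence $t=0$ by \eqref{eq:bdry} and $p>0$. So $H\to0$ on $\partial\omega$, and $\omega$ is the full disk $\{|x-x_0|<Rr\}$.
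\end{proof}

\section{Nonexistence of admissible rings}\label{s:ring}

This section is devoted to the following statement.

\begin{Proposition}\label{prop:ring}
There is no admissible domain which is invariant under rotations about the $t$-axis and whose closure does not meet this axis.
\end{Proposition}

We argue by contradiction and let $\O$ be such a domain. All our functions are then smooth functions of $s$ and
$$
y:=\frac{|x|^2}4,\qquad\text{with}\qquad\Delta_x\phi=(y\phi_y)_y,\qquad|\nabla u|^2=yu_y^2+t^2p^2 .
$$
By Lemma~\ref{lem:sym}, $\omega=\{y_-<y<y_+\}$ with $0<y_-<y_+$.

\subsection{Preliminaries}
The critical points of $u$ lie in the plane $t=0$, and there $\Delta_5u=0$ reads $(yu_y)_y=3p>0$. As $yu_y$ vanishes at $y=0$ and, by \eqref{eq:decay}, at infinity, we have in this plane
$$
u_y>0\quad\text{for }0<y\le y_-,\qquad u_y<0\quad\text{for }y\ge y_+ .
$$
This has two consequences. First, the origin is the only critical point of $u$, so it is the only zero of $\theta$. Second, for $\tau\in(0,a]$, the values of $y$ on the level set $\{u=\tau\}\subset\ov D$ form a compact interval $I_\tau\supset[y_-,y_+]$, and $t\neq0$ over the interior of $I_\tau$. The level sets leave every compact set as $\tau\to0$.

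We shall work with the function
$$
M:=y\,(N_y+u).
$$
From $N_s=u$ and $(yN_y)_y=t^2p-u$ we obtain
\begin{equation}\label{eq:M1}
M_s=y\,(u_y-p),\qquad M_y=t^2p+yu_y .
\end{equation}
Consequently,
\begin{equation}\label{eq:M2}
\Delta_5M=(yM_y)_y+2sM_{ss}+3M_s=t^2p+4yu_y+y\,\Delta_5u=t^2p+4yu_y .
\end{equation}
By Lemma~\ref{lem:system} we have $\hat M=y(f_y+\tau)$, and hence
\begin{equation}\label{eq:M3}
\hat M_y=\hat\theta .
\end{equation}
In particular, $\hat M(\cdot,a)$ is affine. Moreover, $M\to0$ at infinity by \eqref{eq:decay}.

The following observation will be used in $\R^5$ and in $\R^7$. Let $\nabla u\ne0$ at a point $X$ of the lifted domain, and let $X(r)$ be the gradient line of $u$ through $X$, parametrized by $u(X(r))=u(X)+r$. Suppose that the restriction of a function $\phi$ to the level set of $u$ has a local maximum at $X$. Then $\nabla\phi=\lambda\nabla u$ at $X$ for some $\lambda\in\R$, and the Hessian of $\phi-\lambda u$ is nonpositive on the tangent space. Therefore, at $r=0$,
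\begin{equation}\label{eq:lagrange}
\frac d{dr}\phi(X(r))=\lambda,\qquad\frac{d^2}{dr^2}\phi(X(r))\ge\frac{\Delta_m(\phi-\lambda u)}{|\nabla u|^2}.
\end{equation}
At a local minimum the inequality is reversed.

\subsection{Monotonicity along level sets}

\begin{Lemma}\label{lem:theta}
For every $\tau\in(0,a]$, the function $\hat\theta(\cdot,\tau)$ is nondecreasing on $I_\tau$.
\end{Lemma}

\begin{proof}
By \eqref{eq:M3} we have to show that $\hat M(\cdot,\tau)$ is convex. For $y_1<y_0<y_2$ in $I_\tau$, we write $y_0=q_1y_1+q_2y_2$ with $q_1+q_2=1$ and put
$$
C=\hat M(y_0,\tau)-q_1\hat M(y_1,\tau)-q_2\hat M(y_2,\tau).
$$
Suppose that $\sup C>2\delta>0$. We have $C=0$ for $\tau=a$, and $C\to0$ uniformly as $\tau\to0$. Also $|C|\le(\sup\theta)\min\{y_0-y_1,\,y_2-y_0\}$ by \eqref{eq:M3}. Hence $\{C\ge\delta\}$ is a compact set of configurations $(y_0,y_1,y_2,\tau)$ with $\tau<a$. On this set,
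\begin{equation}\label{eq:L}
L:=\frac{(y_0-y_1)(y_2-y_0)}{y_1+y_2-y_0}\ge L_0
\end{equation}
for some $L_0>0$. We fix $0<\e<\min\{\delta/a,L_0\}$. Then $C+\e\tau$ attains its maximum at a configuration in $\{C\ge\delta\}$. Let $X_0,X_1,X_2\in\R^5$ be corresponding points, and let
$$
\gamma=\frac{M(X_2)-M(X_1)}{y_2-y_1}>0,\qquad\phi=M-\gamma y .
$$
With $\gamma$ fixed, $C=\phi(X_0)-q_1\phi(X_1)-q_2\phi(X_2)$ holds for all configurations, and $\phi(X_1)=\phi(X_2)$ at the maximizing one. We now move one point at a time within the level set. This shows that the restriction of $\phi$ to the level set has a local maximum at $X_0$ and local minima at $X_1$ and $X_2$. In particular $X_1$ is not the origin, where $\hat\phi_y=-\gamma<0$. So $\nabla u\ne0$ and $\nabla\phi=\lambda_i\nabla u$ at $X_i$ for $i=0,1,2$. We put $n_i=y_i-\lambda_i$.

Next we move all three points along the gradient lines $X_i(r)$, and we denote $r$-derivatives at $r=0$ by primes. With $\phi_i=\phi(X_i(r))$, we claim that
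\begin{equation}\label{eq:three}
\gamma y_i'=n_i\quad(i=0,1,2),\qquad\gamma\phi_0''\ge4n_0-\frac{n_0^2}{y_0},\qquad\gamma\phi_i''\le4n_i-\frac{n_i^2}{y_i}\quad(i=1,2),
\end{equation}
where $n_1^2/y_1$ is read as $0$ if $y_1=0$. Indeed, if $y_1=0$, then $X_1(r)$ stays in $\{x=0\}$, where $y=\phi=0$. Thus $n_1=y_1'=\phi_1''=0$. If $y_i>0$, then by \eqref{eq:M1} the equation $\nabla\phi=\lambda_i\nabla u$ means that
$$
t\,(y_iu_y-n_ip)=0,\qquad\gamma=t^2p+n_iu_y\qquad\text{at }X_i .
$$
These relations give $\gamma y_iu_y=n_i|\nabla u|^2$, and so $y_i'=y_iu_y/|\nabla u|^2=n_i/\gamma$. Together with \eqref{eq:M2} and $\Delta_5y=1$, they also give
$$
\frac{\Delta_5\phi}{|\nabla u|^2}=\frac{t^2p+4y_iu_y-\gamma}{|\nabla u|^2}=\frac{(4y_i-n_i)\,u_y}{|\nabla u|^2}=\frac1\gamma\Bigl(4n_i-\frac{n_i^2}{y_i}\Bigr).
$$
Now \eqref{eq:three} follows from \eqref{eq:lagrange}.

The first order condition $C'+\e=0$ reads $\lambda_0-q_1\lambda_1-q_2\lambda_2=-\e$. Hence
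$$
n_0=q_1n_1+q_2n_2+\e,\qquad q_2'=-q_1'=\frac{y_0'-q_1y_1'-q_2y_2'}{y_2-y_1}=\frac\e{\gamma\,(y_2-y_1)} .
$$
We define $j,k\in\R$ by $n_i=jy_i+k$ for $i=1,2$. Then $n_0=jy_0+k+\e$ and $\lambda_2-\lambda_1=(1-j)(y_2-y_1)$, and $k=0$ if $y_1=0$. By \eqref{eq:three},
\begin{align*}
\gamma C''&=\gamma\,(\phi_0''-q_1\phi_1''-q_2\phi_2'')-2\gamma q_2'\,(\lambda_2-\lambda_1)\\
&\ge4\e-\frac{n_0^2}{y_0}+q_1\frac{n_1^2}{y_1}+q_2\frac{n_2^2}{y_2}-2\e(1-j)\\
&=2\e+k^2\Bigl(\frac{q_1}{y_1}+\frac{q_2}{y_2}\Bigr)-\frac{(k+\e)^2}{y_0},
\end{align*}
where the term with $k^2$ is absent if $y_1=0$. If $y_1>0$, then $\frac{q_1}{y_1}+\frac{q_2}{y_2}=\frac1{y_0-L}$, and the Cauchy--Schwarz inequality gives
$$
\frac{(k+\e)^2}{y_0}\le\frac{k^2}{y_0-L}+\frac{\e^2}L .
$$
If $y_1=0$, then $L=y_0$. In both cases, $\gamma C''\ge2\e-\e^2/L>0$ by \eqref{eq:L}. This is impossible at a maximum of $C+\e\tau$.
\end{proof}

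\begin{Lemma}\label{lem:w}
For every $\tau\in(0,a]$, the function $\hat w(\cdot,\tau)$ is nondecreasing on $I_\tau$.
\end{Lemma}

\begin{proof}
For $y_1\le y_2$ in $I_\tau$, let $C=\hat w(y_1,\tau)-\hat w(y_2,\tau)$. This quantity vanishes for $\tau=a$ and for $y_1=y_2$, and it tends to zero uniformly as $\tau\to0$. Suppose that it is positive somewhere. Then, for small $\e>0$, the function $C-\e\tau$ attains its maximum at a configuration with $y_1<y_2$ and $0<\tau<a$. Let $X_1,X_2\in\R^7$ be corresponding points. On the level set, $w$ has a local maximum at $X_1$ and a local minimum at $X_2$. We note that
\begin{equation}\label{eq:seven}
\Delta_7(w-\lambda u)=2\lambda p\qquad\text{for }\lambda\in\R .
\end{equation}

Since $X_2\ne0$, we have $\nabla w=\lambda_2\nabla u$ at $X_2$. Here $\lambda_2>0$. Indeed, if $t\ne0$ at $X_2$, then $\lambda_2=w_s/u_s$. If $t=0$, then the $z$-directions are tangent to the level set, and so $w_s+\lambda_2p=\partial_t^2(w-\lambda_2u)\ge0$.

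Assume first that $X_1\ne0$. Then $\nabla w=\lambda_1\nabla u$ at $X_1$. We move both points along their gradient lines. By \eqref{eq:lagrange} and \eqref{eq:seven}, the first and second order conditions give
$$
\lambda_1=\lambda_2+\e,\qquad\frac{2\lambda_1}{\theta(X_1)}\le\frac{2\lambda_2}{\theta(X_2)} .
$$
This is a contradiction, because $0<\theta(X_1)\le\theta(X_2)$ by Lemma~\ref{lem:theta}.

If $X_1=0$, then the function
$$
X\mapsto w(X)-w\bigl(X_2(u(X)-u(0))\bigr)-\e u(X)
$$
has a local maximum at the origin of $\R^7$. Since $u(X)-u(0)=O(|X|^2)$, it agrees with $w-(\lambda_2+\e)u$ up to a constant and an error $O(|X|^4)$. By \eqref{eq:seven} its Laplacian at the origin is positive, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
Let $J$ be an open interval with $\ov J\subset(y_-,y_+)$, and let $Q=J\times(\frac a2,a)$. By \eqref{eq:chain}, the equation $\Delta_7w=0$ takes the form
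$$
\hat w_{\tau\tau}+\frac{2yu_y\,\hat w_{y\tau}+y\,\hat w_{yy}+\hat w_y}{|\nabla u|^2}-\frac2{\hat\theta}\,\hat w_\tau=0\qquad\text{in }Q .
$$
It has smooth coefficients and is uniformly elliptic on $\ov Q$, since $y>0$ and $t>0$ there. Differentiating in $y$, we find that $Z=\hat w_y$ satisfies
\begin{equation}\label{eq:Z}
\mathcal{L}Z=-\frac{2\,\hat w_\tau}{\hat\theta^2}\,\hat\theta_y\qquad\text{in }Q,
\end{equation}
where $\mathcal L$ is a linear, uniformly elliptic operator with bounded coefficients. We have $\hat w_\tau=w_s/u_s>0$. Thus $\mathcal LZ\le0$ by Lemma~\ref{lem:theta}, and $Z\ge0$ by Lemma~\ref{lem:w}. On the side $\tau=a$, \eqref{eq:over} gives $\hat w=b$ and $\hat w_\tau=1$, so that $Z=Z_\tau=0$ there. The strong maximum principle and Hopf's lemma need no sign condition on the zero order coefficient at a zero minimum. They imply that $Z\equiv0$, and then $\hat\theta_y\equiv0$ in $Q$ by \eqref{eq:Z}.

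The real analytic vector field $\nabla\theta\times\nabla u$ therefore vanishes on an open subset of the connected set $D$, and hence in all of $D$. It follows that $\hat\theta(\cdot,\tau)$ is constant on $I_\tau$ for every $\tau$. But for $\tau=u(0)$ this function vanishes at $y=0$ and is positive on $[y_-,y_+]$. This contradiction finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

We need two classical theorems, both for a bounded Lipschitz domain $\O\subset\R^3$.

\begin{itemize}
\item[(A)] \emph{If $N$ is a quadratic polynomial in $\O$, then $\O$ is an ellipsoid.} This converse of Newton's theorem goes back to Dive \cite{Dive} and Nikliborc \cite{Nik}; for general domains see \cite{DF,FS}.
\item[(B)] \emph{Let $V$ be a $C^1$ function near a point of $\partial\O$ such that $V=0$ in $\O$ and $\Delta V=1-\chi_\O$ in the sense of distributions. Then $\partial\O$ is real analytic near this point.} This is the regularity theorem of Caffarelli, Karp and Shahgholian \cite{CKS} for the obstacle problem without sign condition, whose thickness hypothesis holds for Lipschitz domains, combined with \cite{Caf,KN}. See also \cite{PSU}.
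\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo1}]
By (A) it suffices to show that $N$ is quadratic in $\O$. By Lemma~\ref{lem:red} we may assume that $\cE^*$ is given by \eqref{eq:double}, so that $N_t$ and $B_{ttt}$ are affine in $\O$.

The directions $e$ for which $\partial_eN$ is affine in $\O$ form a linear space which is invariant under the rotations about the axis of $\O$. If this axis is not vertical, the space has dimension at least two. Since $\Delta N=1$, the Hessian of $N$ is then constant in $\O$.

If the axis is vertical, then $N_t$ does not depend on $x$ in $\O$. After a translation, the axis is the $t$-axis and $N_t=at$ in $\O$. The function $N-\frac a2t^2-\frac{1-a}4|x|^2$ is harmonic in $\O$, is invariant under rotations, and has zero $t$-derivative. As $\O\setminus\{x=0\}$ is connected, there are $k_0,k_1\in\R$ such that $N$ coincides on this set with
$$
P:=\frac a2\,t^2+\frac{1-a}4\,|x|^2+k_0+k_1\log|x| .
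$$
Suppose that $k_1\ne0$. Since $N$ is bounded, $\ov\O$ does not meet the axis. So (B) applies to $V=P-N$ at every point of $\partial\O$, and $\O$ is admissible. This contradicts Proposition~\ref{prop:ring}. Hence $k_1=0$, and $N$ is quadratic in $\O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
By Lemma~\ref{lem:red}, $\O$ is admissible after a vertical translation. From \eqref{eq:divcurl}, \eqref{eq:U3} and Proposition~\ref{prop:over}, we obtain in $\O$
\begin{align*}
\mu\dv U&=(1-\kappa)\bigl(\sigma_1+(\sigma_3-\sigma_1)\,a\bigr),\\
\mu\,\cE_{33}(U)&=(\sigma_3-\kappa\sigma_1)\,a-\tfrac32\kappa\,(\sigma_3-\sigma_1)(a-b),
\end{align*}
where $\sigma_3-\sigma_1=2\mu(\beta-\alpha)\neq0$. The same formulas hold for spheroids with vertical axis. Such a spheroid therefore has the same dilatation as $\O$ if and only if it has the same constant $a$. By Lemma~\ref{lem:spheroid}, this means that it is a translate of a dilate of a uniquely determined $E_R$. The inequality \eqref{eq:main-ineq} is then equivalent to $b\le F(a)$, and the theorem follows from Proposition~\ref{prop:ab}.
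\end{proof}

\appendix
\section{Identities for the potentials of spheroids}

For $R>0$, let $E_R=\{(x,t):|x|^2/R^2+t^2<1\}$. This domain is admissible by Eshelby's theorem \cite{E57}, Lemma~\ref{lem:red} and symmetry. For $\xi>\xi_*:=-\min\{1,R^2\}$ we put
$$
G(\xi)=\frac{R^2}{(R^2+\xi)\sqrt{1+\xi}},\quad T(\xi)=\frac12\int_\xi^\infty\frac{G(l)}{1+l}\,dl,\quad W(\xi)=\frac12\int_\xi^\infty\frac{G(l)}{(1+l)^2}\,dl .
$$
The classical formula for the potential of an ellipsoid, see \cite[Chapter VII]{Kel}, states that $N_t=T(0)\,t$ in $E_R$ and $N_t=T(\xi)\,t$ outside $E_R$, where $\xi\ge0$ is defined by
\begin{equation}\label{eq:confocal}
\frac{|x|^2}{R^2+\xi}+\frac{t^2}{1+\xi}=1 .
\end{equation}
Both $G$ and $T$ are decreasing diffeomorphisms of $(\xi_*,\infty)$ onto $(0,\infty)$.

\begin{Lemma}\label{lem:spheroid}
The map $R\mapsto a=T(0)$ is a bijection of $(0,\infty)$ onto $(0,1)$. The function $g=G\circ T^{-1}$ is an increasing diffeomorphism of $(0,\infty)$ with
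\begin{equation}\label{eq:g}
gg''=(g'-1)(g'-3),\qquad g(a)=1,\qquad g'(a)=1+2R^{-2},
\end{equation}
and the function $F=W\circ T^{-1}$ satisfies
\begin{equation}\label{eq:F}
F(0^+)=0,\qquad F'>0,\qquad F'(a)=1,\qquad gF''=2F' .
\end{equation}
If $\O=E_R$, then $\theta=g(u)$ in $D$.
\end{Lemma}

\begin{proof}
For $l>0$, the factor $R^2/(R^2+l)$ increases strictly from $0$ to $1$ as $R$ runs through $(0,\infty)$, and $\frac12\int_0^\infty(1+l)^{-3/2}dl=1$. This gives the first claim. Let $\zeta=(1+\xi)/(R^2+\xi)$. Then
$$
\frac{dT}{d\xi}=-\frac G{2(1+\xi)},\qquad\frac{dG}{d\xi}=(1+2\zeta)\frac{dT}{d\xi},\qquad(1+\xi)\frac{d\zeta}{d\xi}=\zeta(1-\zeta).
$$
At $\tau=T(\xi)$ we thus have $g'=1+2\zeta$ and $gg''=4\zeta(\zeta-1)$, as well as $F'=(1+\xi)^{-1}$ and $gF''=2(1+\xi)^{-1}$. This proves \eqref{eq:g} and \eqref{eq:F}.

For $\O=E_R$ we have $u=T(\xi)$, and \eqref{eq:confocal} gives $2S=1+\xi-\zeta|x|^2$. Hence
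$$
2S+|\nabla S|^2=1+\xi-\zeta(1-\zeta)|x|^2=2(1+\xi)\,\partial_\xi S=-g\,S_\tau,
$$
and $\hat\theta=g$ follows from \eqref{eq:system}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK} H. Ammari, Y. Capdeboscq, H. Kang, H. Lee, G. W. Milton and H. Zribi, \emph{Progress on the strong Eshelby's conjecture and extremal structures for the elastic moment tensor}, J. Math. Pures Appl. 94 (2010), 93--106.

\bibitem{And} B. Andrews, \emph{Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations}, Surveys in Differential Geometry 19, International Press, 2015, 1--47.

\bibitem{Caf} L. A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math. 139 (1977), 155--184.

\bibitem{CKS} L. A. Caffarelli, L. Karp and H. Shahgholian, \emph{Regularity of a free boundary with application to the Pompeiu problem}, Ann. of Math. 151 (2000), 269--292.

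\bibitem{DF} E. DiBenedetto and A. Friedman, \emph{Bubble growth in porous media}, Indiana Univ. Math. J. 35 (1986), 573--606.

\bibitem{Dive} P. Dive, \emph{Attraction des ellipso\"{\i}des homog\`enes et r\'eciproques d'un th\'eor\`eme de Newton}, Bull. Soc. Math. France 59 (1931), 128--140.

\bibitem{E57} J. D. Eshelby, \emph{The determination of the elastic field of an ellipsoidal inclusion, and related problems}, Proc. Roy. Soc. London A 241 (1957), 376--396.

\bibitem{E61} J. D. Eshelby, \emph{Elastic inclusions and inhomogeneities}, Progress in Solid Mechanics II, North-Holland, 1961, 87--140.

\bibitem{FS} A. Friedman and M. Sakai, \emph{A characterization of null quadrature domains in $\R^N$}, Indiana Univ. Math. J. 35 (1986), 607--610.

\bibitem{KM} H. Kang and G. W. Milton, \emph{Solutions to the P\'olya--Szeg\H{o} conjecture and the weak Eshelby conjecture}, Arch. Ration. Mech. Anal. 188 (2008), 93--116.

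\bibitem{Kel} O. D. Kellogg, \emph{Foundations of Potential Theory}, Springer, 1929.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{Kor} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{Liu} L. P. Liu, \emph{Solutions to the Eshelby conjectures}, Proc. R. Soc. A 464 (2008), 573--594.

\bibitem{Mod} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{Mor} H. Mortazavi, \emph{An inequality for equilibrium measures and the strong Eshelby conjecture for inclusions that do not rotate}, preprint (2026), arXiv:2612.48237.

\bibitem{Nik} W. Nikliborc, \emph{Eine Bemerkung \"uber die Volumpotentiale}, Math. Z. 35 (1932), 625--631.

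\bibitem{PP} L. E. Payne and G. A. Philippin, \emph{On some maximum principles involving harmonic functions and their derivatives}, SIAM J. Math. Anal. 10 (1979), 96--104.

\bibitem{PSU} A. Petrosyan, H. Shahgholian and N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Graduate Studies in Mathematics 136, Amer. Math. Soc., 2012.

\bibitem{Sen} G. P. Sendeckyj, \emph{Elastic inclusion problems in plane elastostatics}, Int. J. Solids Structures 6 (1970), 1535--1543.

\bibitem{YHW} T. Yuan, K. Huang and J. Wang, \emph{A constrained proof of the strong version of the Eshelby conjecture for the three-dimensional isotropic medium}, arXiv:2203.00365.

\end{thebibliography}

\end{document}
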